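\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=32mm,bottom=32mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\XR}{\mathcal X_R}
\newcommand{\XTR}{\mathcal X_{T,R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of the localisation limit\\ for a size-structured model with cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doumic, Hecht, Hoffmann and Peurichard derived a local cross-diffusion equation for a size-structured population as the limit of a nonlocal one. We give a simpler proof of their theorem, in every dimension and under weaker assumptions on the initial data. We multiply the nonlinear flux by $e^{-M}$, where $M$ is the cumulative size distribution. One integration by parts in size then replaces the density by a bounded, strongly convergent function, and the limit follows.
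\end{abstract}

\section{Introduction}

A large population of cells that diffuse and push one another can be described at a mesoscopic scale, where the interaction has a range $\eps>0$, or at a macroscopic scale, where it is local. Suppose that each cell has a position $x\in\R^d$ and a size $r\in[0,R]$, and neither grows nor divides. The density $n_\eps(t,r,x)$ then solves
\begin{equation}\label{eq:n}
\p_t n_\eps-\nabla_x\cdot\big(n_\eps\nabla_x U_\eps[n_\eps]\big)=D\Delta_x n_\eps,
\qquad n_\eps(0,\cdot,\cdot)=n_\eps^{ini},
\end{equation}
with $D>0$. The potentials of the mesoscopic model ($\eps>0$) and of the macroscopic model ($\eps=0$) are
\[
U_\eps[n](t,r,\cdot)=\int_0^R K_\eps(r,s,\cdot)*_x n(t,s,\cdot)\diff s,
\qquad
U_0[n](t,r,\cdot)=\int_0^R\Gamma(r,s)\,n(t,s,\cdot)\diff s,
\]
where $K_\eps(r,s,x)=\eps^{-d}K(r,s,x/\eps)$ and $\Gamma(r,s)=\int_{\R^d}K(r,s,x)\diff x$. The passage $\eps\to0$ is called the \emph{localisation limit}.

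For identical particles this limit goes back to \cite{Oel,LMG}. Finitely many species are treated in \cite{CDJ,JPZ} with diffusion, and in \cite{BE,DHPP} without. The case of a continuous size variable is the main result of Doumic, Hecht, Hoffmann and Peurichard \cite[Theorem~3]{DHHP}, and it is the theorem that we reprove here. We know of no other proof of it. Their article also derives the mesoscopic model from a particle system; we neither use nor revisit that part.

There are two obstacles in the product $n_\eps b_\eps$, where $b_\eps=\nabla_xU_\eps[n_\eps]$. First, $n_\eps$ need not converge strongly, because the equation does not damp oscillations in $r$. This rules out a direct use of the argument of J\"ungel, Portisch and Zurek \cite{JPZ} for finitely many species. Second, the natural bounds are in $L^{1+2/d}$ for $n_\eps$ and in $L^2$ for $b_\eps$, which is not enough for H\"older's inequality when $d\geq3$. We remove both obstacles at once by introducing
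\begin{equation}\label{def:w}
M_\eps(t,r,x)=\int_0^r n_\eps(t,s,x)\diff s,\qquad w_\eps=e^{-M_\eps}.
\end{equation}
Since $w_\eps n_\eps=-\p_rw_\eps$, every test field $\Phi$ satisfies
\begin{equation}\label{eq:key}
\int w_\eps\, n_\eps b_\eps\cdot\Phi=\int w_\eps\,\p_r(b_\eps\cdot\Phi).
\end{equation}
The weight $w_\eps$ lies in $(0,1]$ and converges strongly. On each side of \eqref{eq:key} it multiplies a weakly convergent sequence, so that we may pass to the limit and then divide by $w_0$.

The other ingredients are known. The Rao-type entropy inequality and the use of the Gagliardo--Nirenberg inequality are as in \cite{JPZ,DHHP}, and the bound on the flux is as in \cite{JPZ}. Controlling the gradient of a density by $\int n|b|^2$ is classical for linear Fokker--Planck equations \cite{BRS,Por}. Pairing factors that are regular in complementary variables is the principle of compensated compactness, see for instance \cite{CDM,Mou}, and damping a product by a function of an average of the solution is reminiscent of \cite{DL}. Our contribution is the use of the weight \eqref{def:w}, which makes any general result of this kind unnecessary.

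\begin{remark}[Comparison with the original proof]
The proof in \cite{DHHP} propagates a second moment, and uses it to control the negative part of $n_\eps\ln n_\eps$. It then derives an equation for the potential, estimates its translates to prove that it is compact, and integrates the nonlinear term by parts in $x$. None of these steps is needed here. Moreover, in the arXiv version, to which we refer throughout, the last step pairs the weak convergence of $\nabla_xn_\eps$ in $L^{(d+2)/(d+1)}$ with the strong convergence of the potential in $L^m_{\rm loc}$ for $m<2$. As the conjugate exponent is $d+2$, that step requires a further argument. Identity \eqref{eq:key} avoids this difficulty.
\end{remark}

In Section~\ref{sec:main} we state and prove the theorem, and Section~\ref{sec:concl} discusses the scope of the method. The appendix, which is not used in the proof, constructs solutions for non-smooth kernels.

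\section{From the nonlocal equation to the local one}\label{sec:main}

\subsection{Assumptions and main result}

Fix $d\geq1$ and $T,R,D>0$, and set
\[
\XR=[0,R]\times\R^d,\qquad \XTR=[0,T]\times\XR,\qquad p=1+\tfrac2d .
\]
From now on $\nabla$, $\Delta$ and $*$ act on $x$ only.

\begin{assumption}[Interaction function]\label{as:K}
We have $K(r,s,\cdot)=\check\rho(r,\cdot)*\rho(s,\cdot)$ for some $\rho\in H^1([0,R];L^1(\R^d))$, where $\check\rho(r,x)=\rho(r,-x)$.
\end{assumption}

\begin{assumption}[Initial data]\label{as:init}
The functions $n^{ini}_\eps$, $\eps>0$, are non-negative and bounded in $L^\infty([0,R];L^1(\R^d)\cap L^2(\R^d))$, uniformly in $\eps$.
\end{assumption}

These are the assumptions of \cite[Theorem~3]{DHHP}, without the bounds on $|x|^2n_\eps^{ini}$ and $n_\eps^{ini}\ln n_\eps^{ini}$. The function $\rho$ may change sign. The norms $\|\rho(r,\cdot)\|_{L^1}$ are bounded in $r$, so $\|K(r,s,\cdot)\|_{L^1}$ and $\Gamma$ are bounded as well. With $\rho_\eps(r,x)=\eps^{-d}\rho(r,x/\eps)$, we have for $\eps>0$
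\begin{equation}\label{def:q}
U_\eps[n_\eps](t,r,\cdot)=\check\rho_\eps(r,\cdot)*q_\eps(t,\cdot),
\qquad q_\eps(t,\cdot):=\int_0^R\rho_\eps(s,\cdot)*n_\eps(t,s,\cdot)\diff s .
\end{equation}
We define $q_\eps^{ini}$ from $n_\eps^{ini}$ in the same way.

For $\eps\geq0$, a \emph{weak solution} of \eqref{eq:n} is a non-negative $n_\eps\in L^1(\XTR)$ such that $b_\eps:=\nabla U_\eps[n_\eps]$ is locally integrable, $J_\eps:=n_\eps b_\eps$ is integrable, and
\begin{equation}\label{eq:weak}
\int_{\XTR}\big(n_\eps\,\p_t\phi+Dn_\eps\,\Delta\phi-J_\eps\cdot\nabla\phi\big)+\int_{\XR}n_\eps^{ini}\phi(0,\cdot,\cdot)=0
\qquad\forall\phi\in C_c^\infty([0,T)\times\XR).
\end{equation}
For $\eps>0$, we call it \emph{dissipative} if it satisfies the Rao-type entropy inequality
\begin{equation}\label{eq:rao}
D\int_0^T\!\!\int_{\R^d}|\nabla q_\eps|^2+\int_{\XTR}n_\eps|b_\eps|^2\leq\frac12\int_{\R^d}|q_\eps^{ini}|^2 .
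\end{equation}

This does not restrict the setting of \cite{DHHP}. There, $n_\eps$ is the solution provided by the mean-field theorem, which assumes that $\nabla K$ is bounded, and Lemma~\ref{lem:rao} below shows that every weak solution is then dissipative. We name the property in order to cover all the kernels of Assumption~\ref{as:K}, for which dissipative solutions always exist (Appendix~\ref{app}).

\begin{theorem}\label{th:main}
Work under Assumptions~\ref{as:K} and~\ref{as:init}, and let $(n_\eps)_{\eps>0}$ be dissipative solutions of \eqref{eq:n}. Every sequence $\eps\to0$ has a subsequence along which
\[
n_\eps\rightharpoonup n_0\ \text{ weakly in }L^{1+\frac2d}(\XTR),\qquad n_\eps^{ini}\rightharpoonup n_0^{ini}\ \text{ weakly in }L^2(\XR),
\]
where $n_0$ is a weak solution, with initial datum $n_0^{ini}$, of
\[
\p_tn_0-\nabla\cdot\Big(n_0\,\nabla\!\int_0^R\Gamma(r,s)\,n_0(t,s,x)\diff s\Big)=D\Delta n_0 .
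\]
\end{theorem}

We derive uniform bounds in Section~\ref{sec:apriori}, deduce the compactness of $w_\eps$ in Section~\ref{sec:compact}, and pass to the limit in \eqref{eq:key} in Section~\ref{sec:conv}.

\subsection{A priori estimates}\label{sec:apriori}

In the proofs of this section $\eps>0$ is fixed, and we drop it from $n$, $q$, $b$ and $J$. To justify the computations we mollify in $x$. Let $\omega_\delta\geq0$ be a standard even mollifier and write $f^\delta=\omega_\delta*f$. A weak solution satisfies
\begin{equation}\label{eq:moll}
\p_tn^\delta=\nabla\cdot\big(D\nabla n^\delta+J^\delta\big),\qquad n^\delta(0,\cdot,\cdot)=(n^{ini})^\delta,
\end{equation}
where $n^\delta$, $J^\delta$ and all their $x$-derivatives belong to $L^1([0,T]\times[0,R];L^1\cap L^2(\R^d))$. In particular, for almost every $r$, the map $t\mapsto n^\delta(t,r,\cdot)$ is absolutely continuous in $L^1\cap L^2(\R^d)$. Integrating \eqref{eq:moll} in $x$ shows that the mass of each size is conserved:
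\begin{equation}\label{eq:mass}
\int_{\R^d}n(t,r,x)\diff x=\int_{\R^d}n^{ini}(r,x)\diff x\qquad\text{for a.e. }(t,r).
\end{equation}

\begin{lemma}\label{lem:rao}
Work under Assumptions~\ref{as:K} and~\ref{as:init}. If $\nabla K$ is bounded, then every weak solution of \eqref{eq:n} with $\eps>0$ is dissipative.
\end{lemma}

\begin{proof}
By \eqref{eq:moll}, $\p_tq^\delta=D\Delta q^\delta+\nabla\cdot\int_0^R\rho_\eps*J^\delta\diff r$. We multiply by $q^\delta$ and use $\check\rho_\eps*\nabla q^\delta=b^\delta$ to get
\[
D\int_0^T\!\!\int_{\R^d}|\nabla q^\delta|^2+\int_{\XTR}J^\delta\cdot b^\delta\leq\frac12\int_{\R^d}|q^{ini}|^2 .
\]
The field $b$ is bounded by \eqref{eq:mass}, so $b^\delta\to b$ weakly-$*$ in $L^\infty$, while $J^\delta\to J$ in $L^1$. The second integral therefore tends to $\int n|b|^2$, and \eqref{eq:rao} follows by lower semicontinuity of the first.
\end{proof}

\begin{proposition}\label{prop:est}
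Under the assumptions of Theorem~\ref{th:main}, we have, uniformly in $\eps>0$,
\begin{align}
&b_\eps,\ \p_rb_\eps,\ \sqrt{n_\eps}\,b_\eps\in L^2(\XTR),\label{est:b}\\
&\nabla n_\eps\in L^1_{\rm loc}(\XTR),\label{est:grad}\\
&n_\eps\in L^p(\XTR),\qquad J_\eps\in L^1\cap L^{\frac{d+2}{d+1}}(\XTR).\label{est:nJ}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. Bounds on the drift.} By Young's convolution inequality, the right-hand side of \eqref{eq:rao} is bounded. Hence $\nabla q$ and $\sqrt n\,b$ are bounded in $L^2$. By \eqref{def:q} we have $b=\check\rho_\eps*\nabla q$ and $\p_rb=(\p_r\check\rho_\eps)*\nabla q$. The $L^2$ norm of each is at most $\|\rho\|_{H^1([0,R];L^1)}\|\nabla q\|_{L^2}$, which proves \eqref{est:b}.

\medskip\noindent
\emph{Step 2. Gradient bound.} Let $H(z)=(1+z)\ln(1+z)-z$, so that $H''(z)=1/(1+z)$ and $0\leq H(z)\leq z^2/2$ for $z\geq0$. The Cauchy--Schwarz inequality gives $|J^\delta|^2\leq n^\delta\,(n|b|^2)^\delta$. Thus, by \eqref{eq:moll},
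\[
\frac{\mathrm d}{\mathrm dt}\int_{\R^d}H(n^\delta)
=-\int_{\R^d}\frac{\nabla n^\delta\cdot(D\nabla n^\delta+J^\delta)}{1+n^\delta}
\leq-\frac D2\int_{\R^d}\frac{|\nabla n^\delta|^2}{1+n^\delta}+\frac1{2D}\int_{\R^d}n|b|^2 .
\]
We integrate in $(t,r)$ and let $\delta\to0$. By lower semicontinuity, $u:=\sqrt{1+n}-1$ satisfies
\[
2D\int_{\XTR}|\nabla u|^2\leq\frac12\int_{\XR}|n^{ini}|^2+\frac1{2D}\int_{\XTR}n|b|^2\leq C .
\]
Since $n=u^2+2u$, we also have $\int_{\R^d}u^2\leq C$ for a.e.\ $(t,r)$ by \eqref{eq:mass}, and $\nabla n=2(1+u)\nabla u$. This proves \eqref{est:grad}.

\medskip\noindent
\emph{Step 3. Integrability of the density and of the flux.} The Gagliardo--Nirenberg inequality \cite{Nir} states that, for $f\in H^1(\R^d)$,
\[
\int_{\R^d}|f|^{2p}\leq C_d\Big(\int_{\R^d}f^2\Big)^{2/d}\int_{\R^d}|\nabla f|^2 .
\]
With Step 2, it bounds $u$ in $L^{2p}(\XTR)$. At each point either $n\leq3$ or $n\leq3u^2$, so $n^p\leq3^p(n+u^{2p})$ and $n$ is bounded in $L^1\cap L^p$. H\"older's inequality applied to $J=\sqrt n\cdot\sqrt n\,b$, with $\frac1{2p}+\frac12=\frac{d+1}{d+2}$, completes the proof of \eqref{est:nJ}.
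\end{proof}

\subsection{Compactness}\label{sec:compact}

By Assumption~\ref{as:init} and Proposition~\ref{prop:est}, we may extract a subsequence along which $n_\eps^{ini}\rightharpoonup n_0^{ini}$ in $L^2(\XR)$ and, on $\XTR$,
\begin{equation}\label{lim:weak}
n_\eps\rightharpoonup n_0\ \text{ in }L^p,\qquad
J_\eps\rightharpoonup \bar J\ \text{ in }L^{\frac{d+2}{d+1}},\qquad
(b_\eps,\p_rb_\eps)\rightharpoonup(\bar b,\p_r\bar b)\ \text{ in }L^2 .
\end{equation}
We have $n_0\geq0$, and the uniform $L^1$ bounds show that $n_0$ and $\bar J$ are integrable. We define $M_\eps$ and $w_\eps$ by \eqref{def:w}, for $\eps=0$ as well.

We use the Aubin--Lions lemma in the following form \cite[Corollary~4]{Sim}. Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact. Then a family bounded in $L^1(0,T;X)$, whose time derivatives are bounded in $L^1(0,T;Y)$, is relatively compact in $L^1(0,T;B)$.

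Let $\Omega=(0,R)\times(-L,L)^d$ with $L>0$. For $\eps>0$ we have
\[
\p_rM_\eps=n_\eps,\qquad \nabla M_\eps=\int_0^r\nabla n_\eps\diff s,\qquad
\p_tM_\eps=\nabla\cdot\int_0^r\big(D\nabla n_\eps+J_\eps\big)\diff s .
\]
By Proposition~\ref{prop:est}, $n_\eps$ and the two integrals are bounded in $L^1((0,T)\times\Omega)$. Since $H_0^{d+2}(\Omega)\subset W^{1,\infty}(\Omega)$, the lemma applies with $X=W^{1,1}(\Omega)$, $B=L^1(\Omega)$ and $Y=H^{-d-2}(\Omega)$. As $M_\eps\rightharpoonup M_0$ by \eqref{lim:weak}, we obtain $M_\eps\to M_0$ in $L^1_{\rm loc}(\XTR)$. The function $z\mapsto e^{-z}$ is bounded and Lipschitz on $[0,\infty)$, hence
\begin{equation}\label{lim:w}
w_\eps\to w_0\quad\text{strongly in }L^m_{\rm loc}(\XTR)\text{ for every }1\leq m<\infty .
\end{equation}

\subsection{Convergence}\label{sec:conv}

The weak formulation \eqref{eq:weak} is linear in $(n_\eps,J_\eps,n_\eps^{ini})$, so it holds for $(n_0,\bar J,n_0^{ini})$. It remains to show that $\bar J=n_0\bar b$ and $\bar b=\nabla U_0[n_0]$.

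\medskip\noindent
\emph{Step 1. The flux.} Let $\Phi\in C_c^\infty((0,T)\times(0,R)\times\R^d;\R^d)$. We first check \eqref{eq:key} when $(n,w,b)$ is either $(n_\eps,w_\eps,b_\eps)$ or $(n_0,w_0,\bar b)$. For a.e.\ $(t,x)$, both $w$ and $b\cdot\Phi$ are absolutely continuous in $r$. Moreover $wn=-\p_rw$, and in particular $\int_0^Rwn\diff r\leq1$. Hence
\[
\int_0^Rwn\,b\cdot\Phi\diff r=\int_0^Rw\,\p_r(b\cdot\Phi)\diff r,
\qquad
\int_0^Rwn\,|b\cdot\Phi|\diff r\leq\sup_r|b\cdot\Phi|\leq\int_0^R|\p_r(b\cdot\Phi)|\diff r .
\]
The inequality shows that $wn\,b\cdot\Phi$ is integrable on $\XTR$, and the equality, integrated in $(t,x)$, is \eqref{eq:key}. Now \eqref{lim:weak} and \eqref{lim:w} give, with all integrals over $\XTR$,
\[
\int w_0\,\bar J\cdot\Phi
=\lim_{\eps\to0}\int w_\eps\,J_\eps\cdot\Phi
=\lim_{\eps\to0}\int w_\eps\,\p_r(b_\eps\cdot\Phi)
=\int w_0\,\p_r(\bar b\cdot\Phi)
=\int w_0\,n_0\bar b\cdot\Phi .
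\]
Since $\Phi$ is arbitrary and $w_0>0$ almost everywhere, $\bar J=n_0\bar b$.

\medskip\noindent
\emph{Step 2. The drift.} For $\phi\in C_c^\infty(\XTR)$ and $\eps\geq0$, Fubini's theorem gives
\[
\int_{\XTR}U_\eps[n_\eps]\,\phi=\int_{\XTR}n_\eps\,\phi_\eps,
\qquad
\phi_\eps(t,s,y):=\int_0^R\!\!\int_{\R^d}K(r,s,z)\,\phi(t,r,y+\eps z)\diff z\diff r .
\]
Let $p'$ be the conjugate exponent of $p$. By Minkowski's inequality,
\[
\|(\phi_\eps-\phi_0)(t,s,\cdot)\|_{L^{p'}(\R^d)}\leq C_\phi\int_0^R\!\!\int_{\R^d}|K(r,s,z)|\min(1,\eps|z|)\diff z\diff r .
\]
The right-hand side is bounded and tends to $0$ for each $s$, so $\phi_\eps\to\phi_0$ in $L^{p'}(\XTR)$. With \eqref{lim:weak}, this shows that $U_\eps[n_\eps]\to U_0[n_0]$ in the sense of distributions. Therefore $\bar b=\nabla U_0[n_0]$, and Theorem~\ref{th:main} is proved.\qed

\section{Conclusion and perspectives}\label{sec:concl}

The density need not be compact, but its primitive in size is, and this is enough to identify the flux. The argument of Section~\ref{sec:conv}, Step~1, uses only \eqref{lim:weak} and \eqref{lim:w}. It depends neither on the form of the kernel nor on the conservation of mass. It could therefore serve for the model with growth and division, whose limit is derived formally in \cite{DHHP}. That would require a substitute for \eqref{eq:rao}, which we do not provide. As in \cite{DHHP}, the assumption $D>0$ is essential to the proof.

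\appendix
\section{Existence for non-smooth kernels}\label{app}

\begin{proposition}
Under Assumptions~\ref{as:K} and~\ref{as:init}, Equation~\eqref{eq:n} has a dissipative solution for every $\eps>0$.
\end{proposition}

\begin{proof}
We fix $\eps$ and write $U=U_\eps$ and $n^{ini}=n_\eps^{ini}$.

\medskip\noindent
\emph{Step 1. Smooth kernels.} Suppose that all the $x$-derivatives of $K$ are bounded. Let $E$ be the closed set of non-negative $v\in C([0,T];L^1(\XR))$ such that $\|v(t)\|_{L^1}=\|n^{ini}\|_{L^1}$ for all $t$. For $v\in E$, the linear equation $\p_tn=D\Delta n+\nabla\cdot(n\nabla U[v])$ with datum $n^{ini}$, in which $r$ is a parameter, has a drift that is bounded together with its $x$-derivatives. It thus has a unique solution $n\in E$. For two such pairs $(v,n)$ and $(\tilde v,\tilde n)$, Duhamel's formula gives
\[
\|(n-\tilde n)(t)\|_{L^1}\leq C\int_0^t\frac{\|(n-\tilde n)(\tau)\|_{L^1}+\|(v-\tilde v)(\tau)\|_{L^1}}{\sqrt{t-\tau}}\diff\tau .
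\]
Hence $v\mapsto n$ is a contraction for the norm $\sup_te^{-\lambda t}\|v(t)\|_{L^1}$ when $\lambda$ is large. Its fixed point is a weak solution, which is dissipative by Lemma~\ref{lem:rao}.

\medskip\noindent
\emph{Step 2. General kernels.} Let $n^{(k)}$ be the solution given by Step~1 when $\rho_\eps$ is replaced by $\omega_{1/k}*\rho_\eps$. This replacement increases neither $\|\rho_\eps\|_{H^1([0,R];L^1)}$ nor the right-hand side of \eqref{eq:rao}, so the bounds of Proposition~\ref{prop:est} are uniform in $k$. Section~\ref{sec:compact} and Step~1 of Section~\ref{sec:conv} then apply as $k\to\infty$. They yield weak limits $n$, $\bar b$ and $\bar J=n\bar b$ that satisfy \eqref{eq:weak}.

Since $U$ is a bounded linear operator on $L^p(\XTR)$, the potentials $\omega_{1/k}*\omega_{1/k}*U[n^{(k)}]$ tend to $U[n]$ in the sense of distributions. Thus $\bar b=\nabla U[n]$ and $n$ is a weak solution. In the same way, $q^{(k)}$ tends to the function $q$ associated with $n$ by \eqref{def:q}. Finally, \eqref{eq:rao} passes to the limit by weak lower semicontinuity. For its second term, this follows from
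\[
\int_{\XTR}n|\bar b|^2=\sup_{\Phi\in C_c^\infty(\XTR;\R^d)}\int_{\XTR}\big(2\bar J\cdot\Phi-n|\Phi|^2\big).\qedhere
\]
\end{proof}

\end{document}
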